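\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\allowdisplaybreaks

\title{Beating the Factor Two for Maximin Support:\\
A Network Flow Approach to Overrepresentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
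\maketitle

\begin{abstract}
In the maximin support problem, we elect $k$ candidates and split each voter's weight among the winners she approves, so that the least supported winner receives as much as possible.
This objective is equivalent to Phragm\'en's, and it measures the security of validator elections in proof-of-stake blockchains.
Since the work of \citet{CS21}, the best known approximation ratio has been $2$ and the best known hardness factor has been $1.2$.
We settle whether the factor $2$ can be beaten: we give a deterministic polynomial-time $15/8$-approximation.
Our rule, \emph{Keep-and-Refill}, repeatedly completes a partial committee to a maximum flow and uses a minimum cut to decide which members to discard.
We also show that the ratio of the previous best rule is exactly $2$, and we raise the hardness factor to $e/(e-1)\approx1.582$.
Lastly, we show that $e/(e-1)$ is the exact threshold for the ex-ante version of the problem.
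\end{abstract}

\section{Introduction}

In an approval-based committee election, each voter names the candidates she finds acceptable, and $k$ candidates must be chosen.
Most work on this problem aims to ensure that no group of voters receives too few seats (see \citet{LS23} for a survey).
In this paper, we study the opposite requirement, that no group receives too many.
This requirement is central when the committee consists of the validators of a blockchain, as in the Polkadot network, since an adversary who wins enough seats can attack the protocol \citep{CS21,BBC+24}.

The standard measure of protection against overrepresentation is \emph{maximin support} \citep{SFFB24}.
A committee has support at least $\tau$ if, for every $r$, any $r$ of its members are together approved by voters of total weight at least $r\tau$.
Thus, however many seats a group controls, it must put up weight $\tau$ for each of them.
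Maximizing support is equivalent to minimizing the largest voter load, an objective which goes back to Phragm\'en in the 1890s and is NP-hard to optimize \citep{BFJL24}.

\citet{CS21} began the study of its approximability.
They proved that no ratio below $1.2$ is possible unless $\mathrm{P}=\mathrm{NP}$.
They also proved a ratio of $2$ for the \emph{maximin support method} (MMS), which fills the seats greedily.
To our knowledge, neither bound has been improved.
The following example shows how greedy selection goes wrong.

\begin{example}\label{ex:intro}
Four voters have weights $2,3,3,2$, and $k=2$.
Candidate $a$ is approved by the first two voters, $a'$ by the last two, and $c$ by the middle two.
The committee $\{a,a'\}$ has support $5$.
MMS first selects $c$, whose approvers have weight $6$.
Whichever candidate comes next, the two winners are approved by total weight $8$, so the support drops to $4$.
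\end{example}

We will see that mistakes of this kind can accumulate until MMS loses the full factor $2$.
The natural linear relaxation loses the same factor (Remark~\ref{rem:gap}).
This raises the question of whether $2$ is the best ratio that any efficient rule can guarantee.

\subsection*{Contributions}

We begin with two negative results (Section~\ref{sec:limits}).
The ratio of MMS is exactly $2$, however ties are broken, so a better analysis of that rule cannot help.
Furthermore, a short reduction from maximum coverage raises the hardness factor from $1.2$ to $e/(e-1)$.

Our main result is a deterministic polynomial-time rule with ratio $15/8$ (Theorem~\ref{thm:main}).
It allows arbitrary voter weights and can be combined with proportional justified representation.
We follow the approach which \citet{SV24} developed for fair lotteries.
They treat a partial committee as a flow from voters to candidates, complete it to a maximum flow without taking anything from its members, and characterize the resulting guarantees through minimum cuts.
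We apply this completion repeatedly, and let the minimum cut decide which members to give up before the next attempt.
The size of the partial committee need not grow from one attempt to the next.
Instead, we show that every failed attempt increases a potential which measures how closely the retained members resemble an optimal committee.
The rule never computes this potential.

Lastly, in Section~\ref{sec:exante}, we consider lotteries over committees.
Here a standard rounding of the flow relaxation matches the hardness factor $e/(e-1)$.
For single committees, our results place the best possible ratio in $[e/(e-1),\,15/8]$, and we do not determine its exact value.

\subsection*{Related Work}

\citet{SFFB24} introduced maximin support and MMS, and related them to the rules of Phragm\'en studied by \citet{BFJL24}.
The closest work to ours is that of \citet{CS21}, who also treat support distributions as network flows.
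Besides the bounds above, they gave a faster $3.15$-approximation whose output can be verified in linear time, and showed that Phragm\'en's sequential rule has no constant ratio.
\citet{BBC+24} compared voting rules on data from Polkadot, with particular attention to overrepresentation.

\citet{SV24} used flows to prevent underrepresentation, and did not consider maximin support.
On that side of the problem, \citet{BGP26} recently proved that the core is non-empty, using local search over committees and payments.

One step of our rule is a non-oblivious local search in the sense of \citet{FW14}.
Its objective is a version of the potential of \citet{HM89}, whose marginals are Shapley values.
To evaluate it deterministically, we borrow from \citet{BF24} the idea of splitting the solution into a constant number of parts.

\section{Preliminaries}\label{sec:prelim}

Let $C$ be a set of $m$ candidates and $N$ a set of $n$ voters.
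Voter $i$ has an approval set $A_i\subseteq C$ and a positive integer weight $w_i$, given in binary.
A \emph{committee} is a set of exactly $k$ candidates, where $1\le k\le m$.
The \emph{backing} of a set $S\subseteq C$ is $b(S)=\sum_{i:A_i\cap S\neq\emptyset}w_i$.
The function $b$ is monotone and submodular.

We write $[r]=\{1,\dots,r\}$ and $x^+=\max\{x,0\}$.
For vectors $u,v$ indexed by $C$, we write $u(S)=\sum_{c\in S}u_c$, and $u\vee v$ for the coordinatewise maximum.
The indicator vector of $S$ is $\one_S$.

\begin{definition}[Maximin support]
The \emph{support} of a non-empty set $W\subseteq C$ is
\[
\supp(W)=\min_{\emptyset\neq S\subseteq W}\frac{b(S)}{|S|}.
\]
The largest support of a committee is denoted $\OPT$.
A rule has \emph{ratio} $\rho$ if it always returns a committee $W$ with $\supp(W)\ge\OPT/\rho$.
\end{definition}

MMS starts with $W=\emptyset$ and, $k$ times, adds a candidate $c\notin W$ maximizing $\supp(W\cup\{c\})$.

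\subsection*{Flow Network Formulation}

We use the network of \citet{SV24}, with variable capacities at the sink.
For $u\in\mathbb{R}_{\ge0}^C$, the network $\mathcal N(u)$ has the following arcs:
\begin{itemize}[nosep]
\item an arc of capacity $w_i$ from the source to each voter $i$;
\item an arc of infinite capacity from each voter $i$ to each $c\in A_i$;
\item an arc of capacity $u_c$ from each candidate $c$ to the sink.
\end{itemize}
Let $\val(u)$ be its maximum flow value.
We call $u$ \emph{affordable} if $\val(u)=u(C)$.
The next lemma collects standard facts.
Property (F2) is the completion step of \citet[Section~6]{SV24}.

\begin{lemma}\label{lem:flow}
Let $u,v,u'\in\mathbb{R}_{\ge0}^C$ with $u\le v$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\val(u)=\min_{S\subseteq C}\,[\,b(S)+u(C\setminus S)\,]$.
Hence $u$ is affordable if and only if $u(S)\le b(S)$ for all $S$, and $\supp(W)\ge\tau$ if and only if $\tau\one_W$ is affordable.
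\item If $u$ is affordable, we can find in polynomial time an affordable $\lambda$ with $u\le\lambda\le v$ and $\lambda(C)=\val(v)$, and a set $S^*$ attaining the minimum in \textup{(F1)} for $v$.
They satisfy $\lambda(S^*)=b(S^*)$ and $\lambda_c=v_c$ for all $c\notin S^*$.
\item $\val(u\vee u')-\val(u)\ge\val(v\vee u')-\val(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (F1) is the max-flow min-cut theorem, where $S$ is the set of candidates on the sink side.

For (F2), start from a flow delivering $u$ and augment along shortest paths in $\mathcal N(v)$.
No augmenting path lowers the flow on an arc into the sink.
Let $\lambda$ record the final flows on these arcs, and take $S^*$ from a minimum cut.
Since $\lambda(C)=b(S^*)+v(C\setminus S^*)$, the inequalities $\lambda(S^*)\le b(S^*)$ and $\lambda_c\le v_c$ for $c\notin S^*$ are all tight.

For (F3), let $S$ and $S'$ attain the minimum in (F1) for two vectors $p$ and $p'$.
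Using $S\cup S'$ for their maximum and $S\cap S'$ for their minimum $p\wedge p'$, submodularity of $b$ gives $\val(p)+\val(p')\ge\val(p\vee p')+\val(p\wedge p')$.
Take $p=u\vee u'$ and $p'=v$, and note that $p\wedge p'\ge u$.
\end{proof}

\section{On the Limits of Greedy and Efficient Rules}\label{sec:limits}

We first show that a new rule is needed to beat the factor $2$.
The construction plays no role in the rest of the paper, so we give it in the appendix.

\begin{proposition}\label{prop:mms}
For every integer $q\ge2$, there is an instance with unit weights in which $\OPT\ge q^2$, while every run of MMS returns a committee of support at most $(q^2+q)/2$.
\end{proposition}

We next bound what any efficient rule can achieve.
We use the following result of \citet[Theorem~5.3 and its proof]{Fei98}.
Fix $\eta>0$.
Given a universe of $n$ elements, an integer $k$, and a family of sets of size $n/k$ each, it is NP-hard to distinguish the case that some $k$ sets cover the universe from the case that any $k$ sets cover at most $(1-1/e+\eta)n$ elements.

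\begin{proposition}\label{prop:hard}
For every $\rho<e/(e-1)$, it is NP-hard to approximate $\OPT$ within a factor $\rho$, even with unit weights.
\end{proposition}
\begin{proof}
Let the elements be the voters and the sets be the candidates, with each element approving the sets that contain it.
In the first case, the $k$ covering sets are disjoint, so they form a committee of support $n/k$.
In the second case, every committee $W$ has $\supp(W)\le b(W)/k\le(1-1/e+\eta)n/k$.
The claim follows by taking $\eta$ small.
\end{proof}

\section{Beating the Factor Two: Keep-and-Refill}\label{sec:main}

This section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time rule which returns a committee $W$ with $\supp(W)\ge\frac8{15}\OPT$.
\end{theorem}

The rule works with a target $\tau>0$, which we will later choose by bisection.
We divide all weights by $\tau$, so that the target becomes $1$, and fix the constants
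\[
\alpha=\tfrac{8}{15},\qquad \beta=\tfrac{9}{15},\qquad \theta=\tfrac{10}{15},\qquad \gamma=\tfrac{11}{15}.
\]
Note that $1-\alpha=2\alpha-\beta$.
A set $S$ is \emph{viable} if $\alpha\one_S$ is affordable.
Subsets of viable sets are viable, and viability can be tested with one max flow.
Our goal is to find a viable set of size $k$ whenever $\OPT\ge1$.

The rule maintains a viable set $R$ of \emph{kept} candidates.
Each of them is promised $\alpha$ units of flow, which may come from any of its approvers.
The flow that remains available to a set $S\subseteq C\setminus R$, at no more than one unit per member, is
\[
\varphi(S)=\val(\alpha\one_R+\one_S)-\alpha|R|.
\]
The function $\varphi$ is monotone, satisfies $0\le\varphi(S)\le|S|$, and is submodular by (F3).

In each round, we \emph{refill} $R$ with a set $K$ found by local search on $\varphi$ (Lemma~\ref{lem:refill}), and then add arbitrary candidates for as long as the set stays viable.
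If this does not fill $k$ seats, we compute one more maximum flow.
We discard the kept candidates on the sink side of a minimum cut, and we keep the members of $K$ who receive at least $\gamma$.
Algorithm~\ref{alg:kr} gives the details.

\begin{algorithm}[t]
\caption{Keep-and-Refill}\label{alg:kr}
\DontPrintSemicolon
\KwIn{An instance whose weights have been divided by the target $\tau$.}
\KwOut{A viable committee, or \textsc{fail}.}
$R\gets\emptyset$\;
\For{$k$ rounds}{
  Compute $K$ and $\kappa$ from $R$ by Lemma~\ref{lem:refill}.\;
  Extend $R\cup K$ to an inclusion-maximal viable set $W$, and let $B\gets W\setminus(R\cup K)$.\;
  \lIf{$|W|\ge k$}{\Return any $k$ members of $W$}
  Apply (F2) to $u=\alpha\one_W$ and $v=\theta\one_R+\kappa+\alpha\one_B$ to obtain $\lambda$ and $S^*$.\;
  $E\gets R\cap S^*$ and $P\gets\{c\in K:\lambda_c\ge\gamma\}$\;
  $R\gets(R\setminus E)\cup P$\;
}
\Return \textsc{fail}\;
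\end{algorithm}

The analysis compares two bounds for a round with $|W|<k$.
Local optimality of $K$ forces the average flow into a member to be large.
Maximality of $W$ forces it to be small, unless many members are near-copies of optimal candidates.
Such near-copies are safe to keep, since each can draw its $\alpha$ units from the voters of a single optimal candidate.
The rule cannot recognize them, but we will show that it gains more by keeping them than it loses through its mistakes.

\subsection{The Refill Step}

\begin{lemma}\label{lem:refill}
Given a viable set $R$, we can compute in polynomial time a set $K\subseteq C\setminus R$ and a vector $\kappa$, which is zero outside $K$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\alpha\le\kappa_c\le1$ for all $c\in K$, $\kappa(K)=\varphi(K)$, and $\alpha\one_R+\kappa$ is affordable;
\item for every $X\subseteq C\setminus(R\cup K)$ with $|X|\le k$,
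\[
\frac{\varphi(X)}2+\frac{\varphi(K\cup X)-\varphi(K)}2\le\alpha|X|+\frac12+\sum_{c\in K}\left(\frac{\kappa_c(1-\kappa_c)}2+\frac1{450}\right).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=225$ and $\varepsilon=1/(2k)$.
We maintain a set $K$ in which each member has a label from $[\ell]$.
Order the labels uniformly at random.
Let $j(a)$ be the position of label $a$, and let $K^j$ consist of the members whose label is among the first $j$.
Define
\[
\Psi=\sum_{j=1}^{\ell}\frac{\Ex[\varphi(K^j)]}{j},
\qquad
g(c,a)=\Ex\big[\varphi(K^{j(a)}\cup\{c\})-\varphi(K^{j(a)}\setminus\{c\})\big].
\]
Label $a$ is among the first $j$ with probability $j/\ell$.
Given this event, the set of the first $j$ labels has the same distribution as it has given $j(a)=j$.
Hence inserting a candidate $c$ with label $a$ raises $\Psi$ by $g(c,a)$, and deleting a member $c$ with label $a$ lowers $\Psi$ by $g(c,a)$.

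Start with $K=\emptyset$.
For as long as possible, either delete a member $c$ whose label $a$ satisfies $g(c,a)<\alpha$, or insert a candidate $c\notin R\cup K$ with a label $a$ satisfying $g(c,a)>\alpha+\varepsilon$.
When this stops, order $K$ by the random order of the labels, breaking ties in a fixed way.
Let $\xi_c\in[0,1]$ be the marginal value under $\varphi$ of $c$ given its predecessors, and set $\kappa_c=\Ex[\xi_c]$.

\paragraph{Polynomial time computation}
The quantity $\Psi-\alpha|K|$ starts at $0$, never decreases, and grows by more than $\varepsilon$ with each insertion.
Since $\Ex[\varphi(K^j)]\le j|K|/\ell$, we have $\Psi\le m$.
So there are at most $2km$ insertions, and no more deletions than insertions.
Each expectation above is a weighted sum over the subsets of $[\ell]$, so it can be computed exactly with a constant number of max flows.

\paragraph{Condition (1)}
If $c\in K$ has label $a$, submodularity gives $\kappa_c\ge g(c,a)\ge\alpha$.
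The marginals telescope to $\kappa(K)=\varphi(K)$, and submodularity gives $\kappa(S)\le\varphi(S)$ for $S\subseteq K$.
For $S\subseteq K$ and $S'\subseteq R$, (F1) gives $\varphi(S)+\alpha|R|\le b(S\cup S')+\alpha|R\setminus S'|$.
Thus $\kappa(S)+\alpha|S'|\le b(S\cup S')$, and $\alpha\one_R+\kappa$ is affordable.

\paragraph{Condition (2)}
We have $g(o,a)\le\alpha+\varepsilon$ for all $o\in X$ and all labels $a$.
Averaging over $a$, summing over $o$, and using submodularity, we get
\begin{equation}\label{eq:local}
\alpha|X|+\frac12\ge\frac1\ell\sum_{j=1}^{\ell}\Ex\big[\varphi(K^j\cup X)-\varphi(K^j)\big].
\end{equation}
Write $p_j=j/\ell$.
By submodularity and the symmetry of the random order, $\Ex[\varphi(K^j\cup X)]$ has non-increasing increments in $j\in\{0,\dots,\ell\}$.
It is therefore at least $(1-p_j)\varphi(X)+p_j\varphi(K\cup X)$.
Moreover, $\varphi(K^j)=\sum_{c\in K^j}\xi_c$, and the expected contribution of any $c\in K$ to this sum is at most $\min\{p_j,\kappa_c\}$.
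Using $\varphi(K)=\kappa(K)$, the $j$th term of the sum in \eqref{eq:local} is thus at least
\[
(1-p_j)\varphi(X)+p_j\big(\varphi(K\cup X)-\varphi(K)\big)-\sum_{c\in K}\big(\min\{p_j,\kappa_c\}-p_j\kappa_c\big).
\]
The average of $p_j$ over $j\in[\ell]$ is $\frac12+\frac1{450}$.
So the first two terms average to the left-hand side of Condition (2) plus
\[
\tfrac1{450}\big(\varphi(K\cup X)-\varphi(X)-\varphi(K)\big)\ge-\tfrac1{450}|K|.
\]
Finally, $p\mapsto\min\{p,\kappa_c\}-p\kappa_c$ is concave and vanishes at $0$ and $1$.
Its average over $p_1,\dots,p_\ell$ is a trapezoid sum, and hence at most its integral over $[0,1]$, which is $\kappa_c(1-\kappa_c)/2$.
\end{proof}

By Condition (1), the set $R\cup K$ in Algorithm~\ref{alg:kr} is viable and $u\le v$.
The next set $R$ is viable as a subset of $W$.
So the algorithm is well defined.

\subsection{Structural Observations on Keep-and-Refill}\label{sec:structure}

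From now until the end of Lemma~\ref{lem:progress}, assume $\OPT\ge1$.
Fix an optimal committee $O$ and a flow $x$ which delivers exactly one unit to each $o\in O$.
We call the flow $(x(i,o))_{i\in N}$ the \emph{bundle} of $o$.
Candidate $c$ can draw up to
\[
\mu(c,o)=\sum_{i:\,c\in A_i}x(i,o)\le1
\]
from this bundle, by redirecting the flow of its own approvers.
Note that $\mu(o,o)=1$.

Consider the bipartite graph with the candidates on one side and the $k$ bundles on the other.
It has an edge $(c,o)$ whenever $\mu(c,o)\ge\alpha$, and this edge has weight
\[
h(c,o)=\frac1{15}+\frac{\mu(c,o)-\alpha}2\in\left[\frac1{15},\frac3{10}\right].
\]
All matchings below are in this graph.
We call the edge $(o,o)$ from a member of $O$ to its own bundle a \emph{self-edge}; it has weight $3/10$.
Let $\nu(R)$ be the largest weight of a matching which uses only candidates from $R$.
Our potential is
\[
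\Lambda(R)=\nu(R)-\tfrac2{15}|R|.
\]

Fix a round with $|W|<k$.
Let $R$ be the kept set at its start and $R'=(R\setminus E)\cup P$ the kept set at its end.
Recall that $\alpha\le\lambda_c\le1$ for $c\in W$, and that $\lambda$ is zero elsewhere.
Our first lemma captures the maximality of $W$.

\begin{lemma}\label{lem:maximal}
There is a matching $M'$ using only candidates from $W$ such that
\begin{equation}\label{eq:maximal}
(1-\alpha)k\le\sum_{c\in W}(2\alpha-\lambda_c+z_c),
\end{equation}
where $z_c=\min\{\mu(c,M'(c))-\alpha,\ (\lambda_c-\beta)^+\}$ if $M'$ matches $c$, and $z_c=0$ otherwise.
\end{lemma}
\begin{proof}
Let $U$ be the union of all $S\subseteq W$ with $b(S)<\alpha(|S|+1)$, and let $O'=O\setminus(W\setminus U)$.
For every $o\in O'$ there is a set $S\subseteq U$ with
\begin{equation}\label{eq:blocked}
b(S\cup\{o\})<\alpha(|S|+1).
\end{equation}
Indeed, if $o\notin W$, then $W\cup\{o\}$ is not viable, so \eqref{eq:blocked} holds for some $S\subseteq W$, and any such $S$ lies in $U$.
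If $o\in U$, take a set $S\ni o$ from the definition of $U$.

Let $f$ be a flow delivering $\lambda$, and let $\omega(c,o)=\sum_i f(i,c)\,x(i,o)/w_i$.
The capacity constraints give
\[
\omega(c,o)\le\mu(c,o),\qquad\sum_{o\in O}\omega(c,o)\le\lambda_c,\qquad\sum_{c\in W}\omega(c,o)\le1.
\]
Fix $o\in O'$ and $S$ as in \eqref{eq:blocked}, and write $f_i=\sum_{c\in S}f(i,c)$.
Since $(w_i-f_i)(w_i-x(i,o))\ge0$, we have $f_i+x(i,o)-f_i\,x(i,o)/w_i\le w_i$.
Summing over the voters who approve a member of $S\cup\{o\}$ yields
\[
\lambda(S)+1-\sum_{c\in S}\omega(c,o)<\alpha(|S|+1).
\]
That is, $\sum_{c\in S}(\omega(c,o)-\lambda_c+\alpha)>1-\alpha$.
Setting $\psi(c,o)=\min\{1-\alpha,\ (\omega(c,o)-\lambda_c+\alpha)^+\}$, we obtain
\begin{equation}\label{eq:psi}
(1-\alpha)|O'|\le\sum_{c\in U}\sum_{o\in O'}\psi(c,o).
\end{equation}

We now show that the inner sum is at most $2\alpha-\lambda_c+z_c$ for each $c\in U$, and build $M'$ as we go.
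\begin{itemize}
\item If no term is positive, the sum is $0\le2\alpha-\lambda_c$.
\item If two or more terms are positive, the sum is at most $\lambda_c-2(\lambda_c-\alpha)=2\alpha-\lambda_c$.
\item If only $\psi(c,o)$ is positive, the sum equals $2\alpha-\lambda_c+\min\{\lambda_c-\beta,\ \omega(c,o)-\alpha\}$.
When $\omega(c,o)\le\alpha$, this is at most $2\alpha-\lambda_c$.
Otherwise we put $(c,o)$ into $M'$, and the sum is at most $2\alpha-\lambda_c+z_c$.
\end{itemize}
No bundle is used twice, because $\sum_c\omega(c,o)\le1<2\alpha$.

Finally, put the self-edge of each $c\in O\setminus O'$ into $M'$.
Neither these candidates nor their bundles have been used so far.
For each of them, $z_c=(\lambda_c-\beta)^+$, and so $2\alpha-\lambda_c+z_c\ge1-\alpha$.
The other members of $W\setminus U$ contribute non-negative terms to \eqref{eq:maximal}.
Together with \eqref{eq:psi}, this proves the lemma.
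\end{proof}

We would like to use $M'$ to bound $\nu(R')$ from below.
Define
\[
q_c=z_c\quad\text{for }c\in R\setminus E,
\qquad
q_c=z_c-\frac{\lambda_c-\gamma}2\quad\text{for }c\in P.
\]
These numbers have two properties.
\begin{enumerate}[label=(Q\arabic*)]
\item If $M'$ matches $c\in R'$, then $q_c\le h(c,M'(c))$. Otherwise $q_c\le0$.
\item We have $q_c\le\frac1{15}$ for $c\in R\setminus E$, and $q_c\le\frac\alpha2$ for all $c\in R'$.
\end{enumerate}
For $c\in R\setminus E$, both hold because (F2) gives $\lambda_c=\theta$, so that $z_c\le\theta-\beta=\frac1{15}$.
For unmatched $c\in P$, they hold because $\lambda_c\ge\gamma$.
For matched $c\in P$, bounding the minimum in $z_c$ by the average of its two terms gives
\[
q_c\le\frac{\mu(c,M'(c))-\alpha}2+\frac{\gamma-\beta}2=h(c,M'(c)).
\]
Bounding it by the second term gives $q_c\le\frac{1+\gamma}2-\beta=\frac\alpha2$.

Next, let $M$ be a matching which attains $\nu(R)$ and, subject to this, has the most self-edges.
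Then $M$ covers the bundle of every $c\in O\cap R$, since otherwise we could rematch $c$ to its own bundle without losing weight.
Let $y_c=\mu(c,M(c))-\alpha$ if $M$ matches $c$, and let $y_c=0$ for all other candidates.
Thus
\begin{equation}\label{eq:nu}
\nu(R)=\frac{|M|}{15}+\frac{y(R)}2.
\end{equation}
Among the members of $O$ whose bundle is not covered by $M$, let $D$ be those in $K$ and let $X$ be the rest.
Then $X$ is disjoint from $R\cup K$, and $|X|+|D|+|M|=k$.

The matchings $M$ and $M'$ may compete for the same bundles.
The next lemma shows that any weight lost in combining them is made up for by additional flow.

\begin{lemma}\label{lem:reroute}
There is a number $T\ge0$ such that
\begin{align}
\nu(R')+\frac T2&\ge\sum_{c\in R'}\Big(q_c+\frac{y_c}2\Big),\label{eq:match}\\
\val(\alpha\one_R\vee\one_{K\cup E\cup X})&\ge|X|+|D|+\alpha|M|+y(E)+T.\label{eq:extra}
\end{align}
\end{lemma}
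\begin{proof}
Let $M^+$ consist of the edges of $M$ at $R\setminus E$ and the self-edges of $D\cap P$.
This is a matching which uses only candidates from $R'$.
By (Q2), each candidate $c$ matched by $M^+$ has an edge of weight at least $q_c+y_c/2$.
The other members of $R'$ have $y_c=0$.

Call $c_0\in R'$ a \emph{head} if it is matched by $M'$ but not by $M^+$.
From each head, follow the alternating path
\[
c_0,\ o_1,\ c_1,\ o_2,\ c_2,\ \dots,\qquad\text{where }(c_{j-1},o_j)\in M'\text{ and }(c_j,o_j)\in M^+,
\]
as far as possible, and let $c_r$ be its last candidate.
These paths are distinct components of the union of $M^+$ with the edges of $M'$ at $R'$, so they are vertex-disjoint.
Assign to each path the number $\delta=\min\{\alpha,\ y_{c_1}+\dots+y_{c_r}\}$, and let $T$ be the sum of these numbers.

\paragraph{The matching}
Start from $M^+$ and consider each path.
If $y_{c_1}+\dots+y_{c_r}\le\alpha$, replace its $M^+$-edges by its $M'$-edges.
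The result is a matching, as the path is maximal.
By (Q1), the new edges have total weight at least $q_{c_0}+\dots+q_{c_r}$.
So the candidates on the path fall short of their terms in \eqref{eq:match} by at most $\delta/2$ in total.
If instead $y_{c_1}+\dots+y_{c_r}>\alpha$, leave the path as it is.
Then only the head can fall short, and by (Q2) it does so by at most $\alpha/2=\delta/2$.
Members of $R'$ matched by neither $M^+$ nor $M'$ have $q_c+y_c/2\le0$.
This proves \eqref{eq:match}.

\paragraph{The flow}
Let each member of $X\cup D$ take its own bundle.
Let each candidate $c$ matched by $M$ draw from the bundle $M(c)$, taking $\alpha+y_c$ if $c\in E$ and $\alpha$ otherwise.
This is a flow in $\mathcal N(\alpha\one_R\vee\one_{K\cup E\cup X})$ of value $|X|+|D|+\alpha|M|+y(E)$.
In it, heads receive nothing.
On each path, $c_j$ is the only user of the bundle $o_j$ for $j\in[r]$, and it draws $\mu(c_j,o_j)-y_{c_j}\ge\alpha$.

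We now push $\delta$ further units along each path.
Set $\delta_1=\delta$ and $\delta_{j+1}=(\delta_j-y_{c_j})^+$, so that all $\delta_j\le\alpha$ and $\delta_{r+1}=0$.
For each $j\in[r]$, we redistribute the bundle $o_j$.
First, $c_{j-1}$ draws $\delta_j$ from it, which is possible because $\mu(c_{j-1},o_j)\ge\alpha$.
Then $c_j$ draws its former amount less $\delta_{j+1}$.
This is possible because at least $\mu(c_j,o_j)-\delta_j$ is still available to $c_j$, and $\delta_j\le y_{c_j}+\delta_{j+1}$.
The totals received by $c_1,\dots,c_r$ are unchanged.
The head now receives $\delta\le\alpha$, which is within its capacity.
This proves \eqref{eq:extra}.
\end{proof}

\subsection{Approximation Ratio of Keep-and-Refill}

We can now show that a round which does not fill the committee makes progress.

\begin{lemma}\label{lem:progress}
If $\OPT\ge1$, then every round with $|W|<k$ satisfies $\Lambda(R')\ge\Lambda(R)+\frac{13}{30}$.
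\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:refill}(2) to the set $X$ from Section~\ref{sec:structure}, and begin by bounding its left-hand side.
The members of $X$ can take their own bundles while each candidate matched by $M$ draws $\alpha$ from its partner.
Hence
\begin{equation}\label{eq:first}
\varphi(X)\ge|X|+\alpha|M|-\alpha|R|.
\end{equation}

By Lemma~\ref{lem:refill}(1), raising the capacities on $K$ to $1$ does not increase $\val(\alpha\one_R+\kappa)$.
By (F3), the same is true after the capacities on $E$ have been raised to $1$.
Using the set $S^*\supseteq E$ in (F1), and then (F2), we get
\begin{align*}
\val(\alpha\one_R\vee\one_{K\cup E})
&=\val\big((\alpha\one_R+\kappa)\vee\one_E\big)\\
&\le b(S^*)+\alpha|R\setminus E|+\kappa(K\setminus S^*)\\
&=\lambda(S^*)+\alpha|R\setminus E|+\lambda(K\setminus S^*)\\
&\le\alpha|R\setminus E|+\lambda(E)+\lambda(K)+\alpha|B|.
\end{align*}
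Again by (F3), $\varphi(K\cup X)-\varphi(K)\ge\val(\alpha\one_R\vee\one_{K\cup E\cup X})-\val(\alpha\one_R\vee\one_{K\cup E})$.
With \eqref{eq:extra}, this gives
\begin{equation}\label{eq:second}
\varphi(K\cup X)-\varphi(K)\ge|X|+|D|+\alpha|M|+y(E)+T-\alpha|R\setminus E|-\lambda(E)-\lambda(K)-\alpha|B|.
\end{equation}

For $c\in K$ we have $\frac12<\lambda_c\le\kappa_c$, so $\kappa_c(1-\kappa_c)\le\lambda_c(1-\lambda_c)$.
Also, $|X|+|D|+|M|=k$ implies
\[
(1-\alpha)|X|+\frac{|D|}2+\alpha|M|\ge(1-\alpha)k+\frac{|M|}{15}.
\]
Substituting \eqref{eq:first} and \eqref{eq:second} into Lemma~\ref{lem:refill}(2) therefore yields
\begin{multline}\label{eq:refill}
(1-\alpha)k+\frac{|M|}{15}+\frac{y(E)+T}2\\
\le\frac12+\frac\alpha2|B|+\alpha|R\setminus E|+\sum_{c\in E}\frac{\alpha+\lambda_c}2+\sum_{c\in K}\Big(\lambda_c-\frac{\lambda_c^2}2+\frac1{450}\Big).
\end{multline}

Add \eqref{eq:maximal} and \eqref{eq:refill}, and subtract $2(1-\alpha)|W|+\frac12$ from both sides.
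Since $|W|\le k-1$ and $2(1-\alpha)-\frac12=\frac{13}{30}$, we obtain
\begin{equation}\label{eq:charges}
\frac{13}{30}+\frac{|M|}{15}+\frac{y(E)+T}2\le\sum_{c\in W}\chi_c,
\end{equation}
where $\chi_c$ is $\frac2{15}-\lambda_c+z_c$ plus the term of $c$ on the right-hand side of \eqref{eq:refill}.
We bound $\chi_c$ by cases, using $z_c\le(\lambda_c-\beta)^+$ throughout.

\smallskip
\noindent\textbf{\textit{Case I: $c\in B$.}}
Here $\lambda_c=\alpha$ and $z_c=0$, so $\chi_c=-\frac2{15}<0$.

\smallskip
\noindent\textbf{\textit{Case II: $c\in R\setminus E$.}}
Here $\lambda_c=\theta=\alpha+\frac2{15}$, so $\chi_c=z_c=q_c$.

\smallskip
\noindent\textbf{\textit{Case III: $c\in E$.}}
Here $\chi_c\le\frac25-\frac{\lambda_c}2+(\lambda_c-\beta)^+$.
This bound is convex in $\lambda_c\in[\alpha,\theta]$ and equals $\frac2{15}$ at both endpoints.
So $\chi_c\le\frac2{15}$.

\smallskip
\noindent\textbf{\textit{Case IV: $c\in K$.}}
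Here
\[
\chi_c=\frac{61}{450}-\frac{\lambda_c^2}2+z_c=\frac{\gamma^2-\lambda_c^2}2-\frac2{15}+z_c.
\]
If $\lambda_c\le\beta$, then $\chi_c\le\frac{61}{450}-\frac{\alpha^2}2=-\frac3{450}<0$.
If $\beta<\lambda_c<\gamma$, then $\chi_c\le(\gamma-\lambda_c)-\frac2{15}+(\lambda_c-\beta)=0$.
Otherwise $c\in P$, and $\lambda_c^2-\gamma^2\ge\lambda_c-\gamma$ gives $\chi_c\le q_c-\frac2{15}$.

\smallskip
Summing over the cases and applying \eqref{eq:match}, we find that
\[
\sum_{c\in W}\chi_c\le\sum_{c\in R'}q_c+\frac2{15}\big(|E|-|P|\big)
\le\nu(R')+\frac{T-y(R\setminus E)}2+\frac2{15}\big(|R|-|R'|\big).
\]
Inserting this into \eqref{eq:charges} cancels $T$.
By \eqref{eq:nu}, what remains is $\frac{13}{30}+\nu(R)\le\nu(R')+\frac2{15}(|R|-|R'|)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Lambda(\emptyset)=0$ and $\Lambda(R)\le(\frac3{10}-\frac2{15})|R|=|R|/6$ for every $R$.
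Suppose the scaled optimum is at least $1$ and all $k$ rounds end with $|W|<k$.
Then the final kept set has fewer than $k$ members, yet by Lemma~\ref{lem:progress} its potential is at least $13k/30>k/6$.
This is a contradiction.

We now return to the original integer weights.
We have shown that Algorithm~\ref{alg:kr} succeeds for every target $0<\tau\le\OPT$.
Whenever it succeeds, its output has support at least $\alpha\tau$.
In particular, it fails for $\tau=2\sum_iw_i$.
We regard $\tau=0$ as a success, with an arbitrary committee as output.

By bisection over the multiples of $1/(8k^2)$, find a target $\tau$ at which the algorithm succeeds and such that it fails at $\tau+1/(8k^2)$.
This takes polynomially many calls, each of polynomial time, and does not require success to be monotone in $\tau$.
Let $W$ be the output for $\tau$.
Then $\OPT<\tau+1/(8k^2)$, and so
\[
15\supp(W)-8\,\OPT>-\frac1{k^2}.
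\]
Both $\supp(W)$ and $\OPT$ are fractions with denominator at most $k$.
The left-hand side is thus a fraction with denominator at most $k^2$, so it cannot be negative.
\end{proof}

The guarantee can be combined with protection against underrepresentation.
A committee $W$ satisfies \emph{proportional justified representation} (PJR) if the following holds for each $r\in[k]$: whenever a group has at least an $r/k$ fraction of the total weight and approves $r$ candidates in common, at least $r$ members of $W$ are approved by some voter in the group.
\citet[Theorem~3]{CS21} give a polynomial-time procedure which turns any committee into one that satisfies PJR and has no smaller support.

\begin{corollary}
A committee which satisfies PJR and has support at least $\frac8{15}\OPT$ can be computed in polynomial time.
\end{corollary}

\section{Ex-ante Maximin Support}\label{sec:exante}

We now allow the committee $W$ to be drawn from a lottery.
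The \emph{ex-ante support} of a lottery is the largest $\tau$ such that
\[
\Ex[b(S\cap W)]\ge\tau\cdot\Ex[|S\cap W|]\qquad\text{for all }S\subseteq C.
\]
It bounds the expected backing per expected seat for any set of candidates fixed before the draw.
For a lottery which always selects the same committee, it is the support of that committee.
Let $\OPT^*$ be the largest ex-ante support of a lottery.

\begin{theorem}\label{thm:exante}
For every $\rho>e/(e-1)$, we can sample in polynomial time from a lottery with ex-ante support at least $\OPT^*/\rho$.
For every $\rho<e/(e-1)$, it is NP-hard to approximate $\OPT^*$ within a factor $\rho$.
\end{theorem}
\begin{proof}
For $p\in[0,1]^C$ with $p(C)=k$, let $b_p(S)=\sum_iw_i\min\{1,p(S\cap A_i)\}$.
Take the network $\mathcal N(\tau p)$ and lower the capacity of each arc $(i,c)$ to $w_ip_c$.
By the max-flow min-cut theorem, all arcs into the sink can be saturated if and only if
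\begin{equation}\label{eq:relax}
b_p(S)\ge\tau\,p(S)\qquad\text{for all }S\subseteq C.
\end{equation}
For fixed $\tau$, finding such a $p$ together with a flow is a linear program.
If $p$ lists the selection probabilities of a lottery, then $\Ex[b(S\cap W)]\le b_p(S)$ by the union bound.
So the program is feasible for all $\tau\le\OPT^*$.
If $\OPT^*>0$, then at least $k$ candidates have an approver, and hence $1/k\le\OPT^*\le\sum_iw_i$.
For any fixed $\eta>0$, bisection therefore finds a solution of \eqref{eq:relax} with $\tau\ge(1-\eta)\OPT^*$.

The dependent rounding of \citet{Sri01} samples in polynomial time a set $W$ of size $k$ with $\Pr[c\in W]=p_c$ for all $c$, and with $\Pr[S\cap W=\emptyset]\le\prod_{c\in S}(1-p_c)$ for all $S$.
Consequently,
\[
\Ex[b(S\cap W)]\ge\sum_iw_i\big(1-e^{-p(S\cap A_i)}\big)\ge(1-1/e)\,b_p(S)\ge(1-1/e)\,\tau\,\Ex[|S\cap W|].
\]
This proves the first statement.
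For the second, note that $\OPT\le\OPT^*\le\max_Wb(W)/k$, where the maximum is over committees.
So the proof of Proposition~\ref{prop:hard} applies unchanged.
\end{proof}

\begin{remark}\label{rem:gap}
Theorem~\ref{thm:main} cannot be proved by comparison with the relaxation \eqref{eq:relax}.
Take $q$ disjoint blocks, each with $q+1$ unit-weight voters and $q+1$ candidates, in which the $j$th candidate is approved by all voters of the block except the $j$th.
Let $k=q+1$.
Setting $p_c=1/q$ and sending $1/q$ along every approval arc satisfies \eqref{eq:relax} with $\tau=q$.
However, every committee has two members in one block, so $\OPT\le(q+1)/2$.
\end{remark}

\section*{Discussion}

We showed that the factor $2$ for maximin support is tight for MMS and for the flow relaxation, and that an efficient rule can nevertheless do better.
The main remaining question is whether the ratio $e/(e-1)$, which is optimal ex-ante, can be reached by a single committee.

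Keep-and-Refill is not practical as stated.
Computing the expectations in Lemma~\ref{lem:refill} exactly contributes a constant factor of order $2^{225}$ to the running time, and an implementation would have to estimate them by sampling.
For blockchain applications, it would also be valuable to have a guarantee below $2$ that can be verified in linear time, as the guarantee of $3.15$ due to \citet{CS21} can.

Finally, our analysis measures progress against an optimal solution that the rule never sees.
It would be interesting to know whether this technique applies to the analogue of maximin support in participatory budgeting, where candidates have different costs.

\begin{thebibliography}{99}

\bibitem[Becker et~al.(2026)]{BGP26}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem[Boehmer et~al.(2024)]{BBC+24}
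N.~Boehmer, M.~Brill, A.~Cevallos, J.~Gehrlein, L.~S\'anchez-Fern\'andez, and U.~Schmidt-Kraepelin.
Approval-based committee voting in practice: A case study of (over-)representation in the Polkadot blockchain.
In \emph{AAAI}, 2024. arXiv:2312.11408.

\bibitem[Brill et~al.(2024)]{BFJL24}
M.~Brill, R.~Freeman, S.~Janson, and M.~Lackner.
Phragm\'en's voting methods and justified representation.
\emph{Mathematical Programming}, 203:47--76, 2024.

\bibitem[Buchbinder and Feldman(2024)]{BF24}
N.~Buchbinder and M.~Feldman.
Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint.
In \emph{FOCS}, 2024. arXiv:2408.03583.

\bibitem[Cevallos and Stewart(2021)]{CS21}
A.~Cevallos and A.~Stewart.
A verifiably secure and proportional committee election rule.
In \emph{ACM Conference on Advances in Financial Technologies}, 2021. arXiv:2004.12990.

\bibitem[Feige(1998)]{Fei98}
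U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem[Filmus and Ward(2014)]{FW14}
Y.~Filmus and J.~Ward.
Monotone submodular maximization over a matroid via non-oblivious local search.
\emph{SIAM Journal on Computing}, 43(2):514--542, 2014.

\bibitem[Hart and Mas-Colell(1989)]{HM89}
S.~Hart and A.~Mas-Colell.
Potential, value, and consistency.
\emph{Econometrica}, 57(3):589--614, 1989.

\bibitem[Lackner and Skowron(2023)]{LS23}
M.~Lackner and P.~Skowron.
\emph{Multi-Winner Voting with Approval Preferences}.
Springer, 2023.

\bibitem[S\'anchez-Fern\'andez et~al.(2024)]{SFFB24}
L.~S\'anchez-Fern\'andez, N.~Fern\'andez-Garc\'ia, J.~A.~Fisteus, and M.~Brill.
The maximin support method: An extension of the D'Hondt method to approval-based multiwinner elections.
\emph{Mathematical Programming}, 203:107--134, 2024.

\bibitem[Srinivasan(2001)]{Sri01}
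A.~Srinivasan.
Distributions on level-sets with applications to approximation algorithms.
In \emph{FOCS}, 2001.

\bibitem[Suzuki and Vollen(2024)]{SV24}
M.~Suzuki and J.~Vollen.
Maximum flow is fair: A network flow approach to committee voting.
In \emph{EC}, 2024. arXiv:2406.14907.

\end{thebibliography}

\appendix
\section*{Proof of Proposition~\ref{prop:mms}}

Let $Q=q^2$ and $H=(Q+q)/2$, so that $\binom q2=Q-H$.

\paragraph{The tree}
We build a rooted tree whose nodes have integer levels.
The root has level $H$, and nodes of level above $Q$ are leaves.
Each node of level $L\le Q$ has a parameter $r$.
For the root, $r=q-1$.
For any other node, $r$ is the least positive integer with $\binom{r+1}2>Q-L$.
In both cases,
\[
1\le r\le q-1\qquad\text{and}\qquad Q-L\le\binom{r+1}2\le Q-L+q.
\]
The node has one child of each level from $L+q-r$ to $Q+q$.
Levels increase strictly away from the root, so the tree is finite.
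Let $k$ be its number of nodes.

\paragraph{The instance}
Each node $v$ has its own $Q$ voters, divided into $q$ ordered cells of size $q$ that are numbered modulo $q$.
It also has a candidate $o_v$ approved by exactly these voters.
The candidates $o_v$ form a committee of support $Q$.

Each non-root node $v$, of level $L$, has a further candidate $d_v$, called a \emph{decoy}.
It is approved by cell $L\bmod q$ of the parent of $v$, and by $L-q$ voters of $v$ chosen below.
So its backing is $L$, which we also call its level.
For $j\le L$, we say that $d_v$ \emph{occupies at stage $j$} the first $(q+j-L)^+$ voters of its cell.
If $v$ has children, their decoys occupy $\binom{r+1}2\le Q-(L-q)$ voters of $v$ at stage $L$.
We choose the $L-q$ approvers of $d_v$ within $v$ among the other voters of $v$.
If $v$ is a leaf, we choose them arbitrarily.

\paragraph{Sets of decoys}
We claim that, for every integer $j$ with $H<j\le Q+q$, the decoys of level at least $j$ have support at least $j$.
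Assign to each such decoy its approvers in its own node, and the voters it occupies at stage $j$.
It receives $L-q+(q+j-L)^+\ge j$ voters.
Siblings which occupy any voter have distinct levels in $[j,j+q)$, so they use distinct cells.
If their parent's decoy is also in the set, then $j$ is at most the parent's level, so that decoy is approved by none of the occupied voters.
Thus no voter is assigned twice, and the claim follows.

\paragraph{Adding an optimal candidate}
Let $j\ge H$ be an integer, and consider a set which contains some $o_v$ and all decoys of level above $j$.
We claim that its support is at most $j$, and is less than $j$ if $j>H$.
Let $L$ be the level of $v$.
If $L>j$, the set contains $d_v$, and $b(\{o_v,d_v\})=Q+q=2H$.
If $j>Q$, then $b(\{o_v\})=Q<j$.
Otherwise $L\le j\le Q$.
The set then contains the decoys of the $r$ children of $v$ with levels $j+q-r,\dots,j+q-1$.
Together with $o_v$, they have backing
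\[
Q+rj-\binom{r+1}2\le rj+L\le(r+1)j.
\]
The first inequality is strict unless $v$ is the root.
For the root, the second is strict when $j>H$.
This proves the claim.

\paragraph{The run of MMS}
Suppose that MMS has so far selected only decoys, in non-increasing order of level and without skipping any.
Let $j>H$ be the highest level of an unselected decoy.
By the first claim, adding a decoy of level $j$ gives support at least $j$.
Adding a decoy of lower level gives less, and by the second claim so does adding any $o_v$.
By induction, MMS first selects all $k-1$ decoys.
The last seat goes to some $o_v$, and the second claim with $j=H$ shows that the final support is at most $H$.
\qed

\end{document}
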